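\documentclass{amsart}

\usepackage{amssymb,booktabs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{step}[thm]{Step}

\newcommand{\F}{\mathbb{F}}
\newcommand{\map}{\rightarrow}
\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title[Permanent cycles in highly divisible degrees]
{Permanent Cycles in Highly Divisible Degrees of the Adams Spectral Sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A permanent cycle in Adams filtration $s$ is annihilated by all positive
algebraic Steenrod operations, provided that its internal degree is divisible
by a power of $2$ that depends only on $s$.  We prove this using a product
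decomposition of the Adams $E_2$-page near such degrees.  We apply the results
to two infinite families suggested by the class $h_6 g + h_2 e_2$ in the
$83$-stem.  No new stable homotopy group is computed.
\end{abstract}

\maketitle

\section{Introduction}
\label{sctn:intro}

The $2$-primary Adams spectral sequence
\[
\Ext^{s,t} = \Ext^{s,t}_A(\F_2, \F_2) \Longrightarrow \pi_{t-s}
\]
turns the study of the stable homotopy groups of spheres into the question of
which classes survive.  Isaksen, Wang, and Xu \cite{IWX} answered this question
through the $90$-stem, apart from a short list of cases.  Burklund, Isaksen,
and Xu \cite{BIX} settled the first case on that list.  They proved that
$h_6 g + h_2 e_2$ in $\Ext^{5,88}$ is a permanent cycle, and thereby determined
$\pi_{82}$ and $\pi_{83}$.

The direct improvement of their theorem would be a computation of $\pi_{84}$,
whose order depends on whether $M \Delta h_1 d_0$ is hit by a differential.
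\emph{We have not achieved this, and we determine no new group $\pi_n$.}
What we prove instead is a restriction on permanent cycles that holds in every
filtration and in infinitely many stems.  It involves the algebraic Steenrod
operations $\Sq^i \colon \Ext^{s,t} \map \Ext^{s+i,2t}$.

\begin{thm}
\label{thm:perm}
Let $1 \leq i \leq s \leq 2^\ell$, and let $x$ in $\Ext^{s,t}$ be a permanent
cycle.  If $t$ is divisible by $2^{2s+2i+\ell+3}$, then $\Sq^i x = 0$.
\end{thm}

The proof uses the quadratic construction on a homotopy class detected by $x$,
together with the following description of the $E_2$-page.

\begin{thm}
\label{thm:Ext}
\mbox{}
\begin{enumerate}
\item
Let $j \geq 0$, and let $M$ be a finite comodule over the dual Steenrod algebra
that is concentrated in degrees from $-2^j$ to $2^j$.  If $T$ is divisible by
$2^{2s+j+3}$, then the product
\[
\bigoplus_{a+b=s} \Ext^{a,T} \otimes \Ext^{b,0}(M) \map \Ext^{s,T}(M)
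\]
is an isomorphism.  In particular, for $|r| \leq 2^j$,
\[
\Ext^{s,T+r} \cong \bigoplus_{a+b=s} \Ext^{a,T} \otimes \Ext^{b,r},
\]
and this group vanishes when $r < 0$.
\item
If $s \geq 1$ and $T$ is divisible by $2^{2s-1}$, then
$\Sq^0 \colon \Ext^{s,T} \map \Ext^{s,2T}$ is an isomorphism.
\item
For each $s$, the group $\Ext^{s,*}$ is spanned by decomposable elements and
finitely many $\Sq^0$-families.
\end{enumerate}
\end{thm}

A $\Sq^0$-family is a sequence of the form $x_k = (\Sq^0)^k x$.  Minami's New
Doomsday Conjecture \cite{Minami} predicts that only finitely many members of
such a family survive.  We obtain the conjecture for every family that passes
one algebraic test.

\begin{cor}
\label{cor:doomsday}
Let $x$ belong to $\Ext^{s,t}$, and let $x_k = (\Sq^0)^k x$.  If
$\Sq^i x_{4s}$ is non-zero for some $i \geq 1$, then only finitely many of the
$x_k$ are permanent cycles.
\end{cor}

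\begin{proof}
We must have $i \leq s$.  Since $\Sq^0$ commutes with $\Sq^i$, Theorem
\ref{thm:Ext}(2) shows that $\Sq^i x_k$ is non-zero for all $k \geq 4s$.
Theorem \ref{thm:perm} then applies to $x_k$ for all large $k$.
\end{proof}

\begin{thm}
\label{thm:table}
None of the elements in Table \ref{tab:diff} is a permanent cycle.
\end{thm}

\begin{table}[ht]
\caption{Some elements that are not permanent cycles \label{tab:diff}}
\begin{tabular}{llll}
\toprule
element & range & reason & proof \\
\midrule
$h_j g$ and $h_j g + h_{j-1}^2 h_3^3$ & $j \geq 22$ &
$d_2 = h_0 h_{j-1}^2 g \neq 0$ & Proposition \ref{prop:hjg} \\
$D_3(j)$ & $j \geq 15$ & $d_2 = h_0 K_{j-1} \neq 0$ &
Proposition \ref{prop:4-line} \\
$p'_j$ & $j \geq 15$ & $d_2 = h_0 T_{j-1} \neq 0$ &
Proposition \ref{prop:4-line} \\
$\Sq^1(h_a h_b h_c)$ & $a, b-a, c-b \geq 16$ & $\Sq^2 \neq 0$ &
Proposition \ref{prop:triple} \\
\bottomrule
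\end{tabular}
\end{table}

\subsection{The class $h_6 g + h_2 e_2$}

There are two natural ways to place this class in an infinite family.

The first is to replace $h_6$ by $h_j$ and to look for a correction term that
plays the role of $h_2 e_2$.  Proposition \ref{prop:hjg} shows that no
correction term exists for $j \geq 22$.  Thus the phenomenon discovered in
\cite{BIX} occurs for only finitely many $j$.

The second is to apply $\Sq^0$ repeatedly.  Here our result is conditional.
Proposition \ref{prop:yk} shows that this family has only finitely many
permanent cycles if one explicit product in $\Ext^{7,90112}$ is non-zero.
We have not decided whether that product vanishes.

\subsection{Earlier work}

The New Doomsday Conjecture holds on the $1$-line by Adams \cite{Adams} and on
the $2$-line by Hill, Hopkins, and Ravenel \cite{HHR}.  On higher lines, the
known cases include $c_j$ \cite{BMMS}, $h_j^3$ \cite{BX}, and $e_j$ \cite{LL}.
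Theorem \ref{thm:perm} says nothing about $h_j^2$ or $h_j^3$, because the
positive Steenrod operations vanish on these classes for $j \geq 1$.

The idea of reading off differentials from the attaching maps in an extended
power is developed by Bruner in \cite[Chapter VI]{BMMS}, following Kahn,
Milgram, and M\"akinen.  Section \ref{sctn:perm} is a variation on it.  Bruner's
formulas give the value of a differential, but they do not show that the value
is non-zero.  The closest earlier results on this point are those of
Burklund--Xu \cite{BX} and Li--Li \cite{LL}.  They prove non-vanishing for one
family at a time, using the Cartan--Eilenberg spectral sequence and the
low-filtration computations of \cite{Lin} and \cite{Chen}.  Their conclusions
are sharp for the families that they treat.  We use the same spectral sequence,
but we need no such computations, and our bounds are not sharp.

H\uhorn ng \cite{Hung} proved an analogue of Theorem \ref{thm:Ext}(2) for the
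domain of the algebraic transfer, and he conjectured that $\Sq^0$ is eventually
an isomorphism on $\Ext$.  Induction along Frobenius kernels is a standard
technique in the cohomology of algebraic groups \cite{CPSK} \cite{FS}, and we
borrow it from there.

\subsection{Organization}

Section \ref{sctn:perm} deduces Theorem \ref{thm:perm} from Theorem
\ref{thm:Ext}(1).  Section \ref{sctn:Ext} proves Theorem \ref{thm:Ext}; it is
purely algebraic and does not depend on Section \ref{sctn:perm}.  Section
\ref{sctn:computations} treats individual families.

\subsection{Notation}

All spectra are $2$-complete, and $H$ is the mod $2$ Eilenberg--Mac Lane
spectrum.  The dual Steenrod algebra is $A_* = \F_2[\xi_1, \xi_2, \ldots]$.
Comodules are graded left comodules that are bounded below and of finite type.
We write $M_{\leq r}$ for the subcomodule of elements of degree at most $r$,
and $A_{\leq r}$ for $(A_*)_{\leq r}$.  We call $M$ \emph{positive} if
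$M_{\leq 0} = 0$.

The group $\Ext^{s,t}(M) = \Ext^{s,t}_{A_*}(\F_2, M)$ is indexed by filtration
$s$ and internal degree $t$, so $\Ext^{s,t}(\Sigma^d \F_2) = \Ext^{s,t-d}$.
Since $A_*$ is cofree,
\begin{equation}
\label{eq:skeleton}
\Ext^{*,r}(A_{\leq L}) = 0 \quad \text{for } 0 < r \leq L.
\end{equation}

We use the standard properties of the operations $\Sq^i$ from \cite{May} and
\cite[Chapter IV]{BMMS}.  They satisfy the Cartan formula and commute with
$\Sq^0$.  The operation $\Sq^0$ is induced by the squaring map of $A_*$.  On
$\Ext^{s,*}$, the operation $\Sq^s$ is the square, and $\Sq^i$ is zero unless
$0 \leq i \leq s$.  Names of elements follow \cite{Lin} and \cite{Chen}.

\section{Steenrod operations on permanent cycles}
\label{sctn:perm}

Here is the idea behind Theorem \ref{thm:perm}.  A permanent cycle $x$ gives a
map from a stunted projective space to the sphere, and the cells of that space
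carry the elements $\Sq^i x$.  The cells above the one that carries $\Sq^0 x$
carry zero.  When $t$ is highly divisible, one of these higher cells is joined
by a Steenrod square to the cell that carries $\Sq^i x$.  Some differential
must account for this attachment, but Theorem \ref{thm:Ext} leaves no room for
one.  We make this precise by smashing with a skeleton of $H$.

Fix $x$, $s$, $t$, $i$, and $\ell$ as in Theorem \ref{thm:perm}, with $x$
non-zero.  Let $q$ be the smallest power of $2$ that is greater than $i$.  Set
\[
n = t - s, \quad T = 2t, \quad m = q - i, \quad L = s + m, \quad
N = 2n + L = T - s + m.
\]
Then $1 \leq m \leq i \leq s$, $q \leq L \leq 2s$, and $L - q = s - i$.

\begin{lemma}
\label{lem:input}
Let $f \leq s + i$.
\begin{enumerate}
\item
$\Ext^{f,T+r}(A_{\leq L}) = 0$ for $1 \leq r \leq L$.
\item
$\Ext^{f,T-r}(A_{\leq s-i}) = 0$ for $1 \leq r \leq s+i$.
\item
The map $\Ext^{f,T} \map \Ext^{f,T}(A_{\leq s-i})$ is an isomorphism.
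\end{enumerate}
\end{lemma}

\begin{proof}
Take $j = \ell + 1$.  Then $2s \leq 2^j$, and $2^{2f+j+3}$ divides $T$.  Apply
Theorem \ref{thm:Ext}(1) to $\Sigma^{-r} A_{\leq L}$, $\Sigma^r A_{\leq s-i}$,
and $A_{\leq s-i}$.  For the first comodule, $\Ext^{*,0}$ vanishes by
\eqref{eq:skeleton}.  For the second, it vanishes by positivity.  For the
third, it is spanned by the bottom class.
\end{proof}

\subsection{The construction of two homotopy classes}

\begin{step}
\label{step:X}
Let $S^0 = Y_0 \leftarrow Y_1 \leftarrow \cdots$ be the canonical Adams
resolution.  Since $x$ is a permanent cycle, it is represented by a map
$S^n \map Y_s$.  For $0 \leq b \leq L$, let $X_b = \Sigma^n P_n^{n+b}$ be the
$(2n+b)$-skeleton of the quadratic construction on $S^n$.

We use the following result from \cite[Chapter IV, Section 5]{BMMS}.  There are
maps $X_b \map Y_{2s-b}$ that are compatible up to homotopy as $b$ varies, and
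the induced map of cofibers
\[
S^{2n+b} \map Y_{2s-b} / Y_{2s-b+1}
\]
is a cocycle that represents $\Sq^{s-b} x$.  Write $X = X_L$, and let
$\xi \colon X \map S^0$ be the resulting map.
\end{step}

\begin{step}
\label{step:alpha}
Give $H$ a minimal cell structure, so that its $r$-skeleton $H^{(r)}$ has
homology $A_{\leq r}$.  Let $u$ in $H_N(X) = \pi_N(H \wedge X)$ be the class of
the top cell.  The cells of $(H/H^{(L)}) \wedge X$ have dimension at least
$L + 1 + 2n = N + 1$.  Therefore $u$ lifts to an element $\tilde{u}$ of
$\pi_N(H^{(L)} \wedge X)$.  Define
\[
\alpha = (1 \wedge \xi) \tilde{u} \in \pi_N(H^{(L)}).
\]
\end{step}

\begin{step}
\label{step:beta}
The top two cells of $X_L$ and $X_{s-i}$ that concern us are the cells of
$P_n^{n+L}$ in dimensions $t + m$ and $t - i$.  These dimensions differ by $q$.
Since $2q$ divides $t$ and $0 < i < q$, the binomial coefficient
$\binom{t-i}{q}$ is odd.  Hence $\Sq^q \colon H^{N-q}(X) \map H^N(X)$ is
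non-zero.  Dually, the map $\chi(\Sq^q) \colon H \map \Sigma^q H$ takes $u$ to
the generator $u'$ of $H_{N-q}(X)$.

By cellular approximation, $\chi(\Sq^q)$ restricts to a map
$p \colon H^{(L)} \map \Sigma^q H^{(s-i)}$.  The element
$\tilde{u}' = (p \wedge 1) \tilde{u}$ of $\pi_{N-q}(H^{(s-i)} \wedge X)$ is a
lift of $u'$.  Define
\[
\beta = p_* \alpha = (1 \wedge \xi) \tilde{u}' \in \pi_{N-q}(H^{(s-i)}).
\]
\end{step}

\subsection{The Adams filtrations of $\alpha$ and $\beta$}

\begin{lemma}
\label{lem:alpha}
The Adams filtration of $\alpha$ is greater than $s + i$.
\end{lemma}

\begin{proof}
By Step \ref{step:X}, $\alpha$ lifts to $H^{(L)} \wedge Y_{s-m}$.  The image of
this lift in the $E_1$-page factors through $H^{(L)} \wedge S^N$, where $S^N$
is the top cell of $X$.  The group $\pi_0 H^{(L)}$ is generated by the bottom
cell, so this image is a multiple of the image of a cocycle for
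$\Sq^{-m} x = 0$.  It is therefore zero in the $E_2$-page, and $\alpha$ has
filtration greater than $s - m$.

For $1 \leq r \leq q$, the $E_2$-page for $H^{(L)}$ in stem $N$ and filtration
$s - m + r$ is $\Ext^{s-m+r,T+r}(A_{\leq L})$.  This vanishes by Lemma
\ref{lem:input}(1).  So $\alpha$ has filtration greater than
$s - m + q = s + i$.
\end{proof}

\begin{lemma}
\label{lem:beta}
If $\Sq^i x$ is non-zero, then $\beta$ has Adams filtration exactly $s + i$.
\end{lemma}

\begin{proof}
We have $N - q = 2n + s - i$.  By cellular approximation, $\tilde{u}'$ lifts to
$H^{(s-i)} \wedge X_{s-i}$.  Its Hurewicz image is $u'$, so its projection to
$H^{(s-i)} \wedge S^{N-q}$ is an odd multiple of the bottom cell.  By Step
\ref{step:X}, $\beta$ lifts to $H^{(s-i)} \wedge Y_{s+i}$, and this lift is
represented by the image of $\Sq^i x$ in $\Ext^{s+i,T}(A_{\leq s-i})$.  That
image is non-zero by Lemma \ref{lem:input}(3).

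A differential that hits this image would start in stem $T - s - i + 1$ and in
some filtration $f \leq s + i - 2$.  Its source would lie in
$\Ext^{f,T-r}(A_{\leq s-i})$ with $r = s + i - 1 - f$.  These groups vanish by
Lemma \ref{lem:input}(2).  Hence the image of $\Sq^i x$ is non-zero in the
$E_\infty$-page, and it detects $\beta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:perm}]
The map $p$ cannot decrease Adams filtration, and $\beta = p_* \alpha$.  Lemmas
\ref{lem:alpha} and \ref{lem:beta} therefore imply that $\Sq^i x = 0$.
\end{proof}

\section{The $E_2$-page near a highly divisible degree}
\label{sctn:Ext}

We prove Theorem \ref{thm:Ext} by halving the internal degree repeatedly.  Each
halving changes the coefficients, but they remain polynomial functors of one
fixed comodule.  For positive coefficients, we show that only a bounded number
of halvings is possible before nothing is left.

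\subsection{The halving step}

Let $P_*$ be the Hopf subalgebra of squares in $A_*$, and let
$E_* = A_*/(\xi_1^2, \xi_2^2, \ldots)$.  For a comodule $M$, let $\Phi M$ be
obtained by doubling the degrees and composing the coaction with the squaring
map.  Then $\Phi M$ is a $P_*$-comodule, and
\begin{equation}
\label{eq:halve}
\Ext_{P_*}^{p,T}(\Sigma^d \Phi M) =
\begin{cases}
\Ext^{p,T/2}(\Sigma^{d/2} M) & \text{if $d$ is even,} \\
0 & \text{if $d$ is odd,}
\end{cases}
\end{equation}
for every even $T$.  Write $H^m(M)$ for the $P_*$-comodule
$\Ext^m_{E_*}(\F_2, M)$.  The Cartan--Eilenberg spectral sequence
\cite[Appendix A1]{Ravenel} has the form
\begin{equation}
\label{eq:CE}
\Ext^{p,T}_{P_*}(H^m(M)) \Longrightarrow \Ext^{p+m,T}(M).
\end{equation}
If $M$ is positive, then so is $H^m(M)$.  Also,
$H^m(M \otimes \Phi M') = H^m(M) \otimes \Phi M'$.

Let $V$ be the comodule with basis $v_0, v_1, \ldots$, where $v_k$ has degree
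$2^k$ and coaction
\[
v_k \mapsto \sum_{i=0}^k \xi_{k-i}^{2^i} \otimes v_i.
\]
The span $V_J$ of $v_0, \ldots, v_{J-1}$ is a subcomodule, and
$V/V_J \cong \Phi^J V$.  The connecting homomorphism for $J = 1$ identifies
$H^1(\F_2)$ with $\Sigma^{-1} \Phi V$.  Since $H^*(\F_2)$ is a polynomial
algebra,
\begin{equation}
\label{eq:HF2}
H^m(\F_2) = \Sigma^{-m} \Phi(S^m V).
\end{equation}

By a \emph{functor of degree $n$} we mean a homogeneous strict polynomial
functor of degree $n$ over $\F_2$ with finite-dimensional values
\cite[Sections 2 and 3]{FS}.  Such functors form an abelian category, and each
has a finite composition series.  Evaluating $F$ on $V$ gives a comodule $F(V)$.
The Frobenius twist $F^{(1)}$ has degree $2n$, and $F^{(1)}(V) = \Phi(F(V))$.
We regard a constant functor as its own twist.

\begin{lemma}
\label{lem:halving}
Let $F$ be a functor of degree $n$.
\begin{enumerate}
\item
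The comodule $H^m(F(V))$ has a finite filtration with quotients
$\Sigma^w \Phi(F_{m,w}(V))$ for $-m \leq w \leq n$, where $F_{m,w}$ is a
functor of degree $n - w$.
\item
If $F$ is simple and is not a Frobenius twist, then $F_{0,0} = 0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a finite-dimensional vector space $W$, let $W_+ = \F_2 v_0 \oplus W$.  The
stabilizer of the line $\F_2 v_0$ in $\GL(W_+)$ is the group scheme
\[
\Gamma = U \rtimes (\mathbb{G}_m \times \GL(W)), \qquad
U = \Hom(W, \F_2 v_0).
\]
The Frobenius kernel $U_1$ of $U$ is normal in $\Gamma$.  Its coordinate ring
is the quotient of $S^*(W)$ by the squares of the elements of $W$.  The
Hochschild complex $\F_2[U_1]^{\otimes *} \otimes F(W_+)$ is a complex of
$\Gamma$-modules, and it is natural in $W$.  The center of $\GL(W_+)$ acts on
it with weight $n$.  Hence the summand on which $\mathbb{G}_m$ acts with weight
$w$ is a complex of functors of degree $n - w$ in $W$.  Let $F_{m,w}$ be the
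$m$th cohomology of this summand.

The group $H^m(U_1, \F_2) = S^m W$ has weight $-m$.  The module $F(W_+)$ has a
filtration whose quotients are trivial $U$-modules of weights $0, \ldots, n$.
So $F_{m,w}$ vanishes unless $-m \leq w \leq n$.  Since $U$ raises weights,
$H^m(U_1, F(W_+))$ has a $\Gamma$-stable filtration with quotients
$F_{m,w}(W)$, and $U$ acts trivially on these quotients.

Now let $W$ be spanned by $v_1, \ldots, v_k$.  The coaction on $W_+ = V_{k+1}$
defines a homomorphism from $G = \Spec \F_2[\xi_1, \ldots, \xi_k]$ to $\Gamma$.
Modulo squares, the coaction is $v_i \mapsto 1 \otimes v_i + \xi_i \otimes v_0$
for $i \geq 1$.  Thus the Frobenius kernel $G_1$ maps isomorphically onto
$U_1$, and the $G$-module $H^m(G_1, F(W_+))$ is the restriction of the
$\Gamma$-module $H^m(U_1, F(W_+))$.  The group $G$ fixes $v_0$, which has
degree $1$, and it acts on $W$ as on a subcomodule of $\Phi V$.  Letting $k$
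grow, we obtain a filtration of $H^m(F(V))$ with quotients
$\Sigma^w F_{m,w}(\Phi V) = \Sigma^w \Phi(F_{m,w}(V))$.  This proves (1).

For (2), take $\dim W \geq n$, so that $F(W_+)$ is a simple $\GL(W_+)$-module.
Let $\epsilon_{ij}$ be the matrix unit in $\mathfrak{gl}(W_+)$ that takes $v_j$
to $v_i$.  An element $z$ of $F_{0,0}(W)$ is a vector of weight $0$ in $F(W_+)$
that is annihilated by $\epsilon_{0j}$ for all $j \geq 1$.  It is annihilated
by $\epsilon_{00}$ because its weight is zero.  It is annihilated by
$\epsilon_{i0}$ because $F(W_+)$ has no negative weights.  Since
\[
[\epsilon_{i0}, \epsilon_{0j}] = \epsilon_{ij} - \delta_{ij} \epsilon_{00},
\]
it is annihilated by all of $\mathfrak{gl}(W_+)$.

The vectors annihilated by $\mathfrak{gl}(W_+)$ form a $\GL(W_+)$-submodule.  If
$z$ is non-zero, then this submodule is all of $F(W_+)$, so the highest weight
of $F$ has the form $2\mu$.  The simple module with highest weight $2\mu$ is
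the Frobenius twist of the one with highest weight $\mu$
\cite[II.3.16]{Jantzen}.  This contradicts the hypothesis on $F$.
\end{proof}

\subsection{Positive coefficients}

\begin{prop}
\label{prop:vanish}
Let $F$ and $F'$ be functors of degrees $n$ and $n'$.  Let $s$, $j$, and $c$ be
non-negative integers, and let $d \leq 2^j c$ be an integer.  Suppose that
\[
M = \Sigma^d F(V) \otimes \Phi^j(F'(V))
\]
is positive, and set $\Psi = 2s + n + n' + j + c$.  If $2^{\Psi+1}$ divides
$T$, then $\Ext^{s,T}(M) = 0$.
\end{prop}

\begin{proof}
We induct on $\Psi$.  By \eqref{eq:halve}, \eqref{eq:CE}, and Lemma
\ref{lem:halving}, it suffices to prove that certain groups
$\Ext^{s-m,T/2}(M')$ vanish, where $0 \leq m \leq s$.  Each $M'$ is positive
and has the same form as $M$.  We will choose non-negative parameters for $M'$
whose invariant $\Psi'$ is less than $\Psi$.  This also covers the base case,
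because no non-zero $M'$ can then occur when $\Psi = 0$.

\emph{Case 1: $j \geq 1$.}
Here
\[
M' = \Sigma^{(d+w)/2} F_{m,w}(V) \otimes \Phi^{j-1}(F'(V)),
\]
with $d + w$ even and $w \geq -m$.  We may take $c' = c + \max(w,0)$.  Then
\[
\Psi' = \Psi - 2m - w + \max(w,0) - 1 \leq \Psi - m - 1.
\]

If $j = 0$, then we replace $F$ by $F \otimes F'$ and $F'$ by the constant
functor $\F_2$.  Passing to composition factors preserves positivity, so we may
also assume that $F$ is simple.  Two cases remain.

\emph{Case 2: $j = 0$, and $F$ is not a Frobenius twist.}
Here $M' = \Sigma^{(d+w)/2} F_{m,w}(V)$ with $d + w$ even.  By Lemma
\ref{lem:halving}(2), $m$ and $w$ are not both zero.

If $w \leq 0$, then $m \geq 1$.  Take $c' = c$.  Then
$\Psi' = \Psi - 2m - w \leq \Psi - m$.

If $w \geq 1$, then the integer $(d+w)/2$ is at most $(c+w)/2$, and hence at
most $c + w - 1$.  Take $c' = c + w - 1$.  Then $\Psi' = \Psi - 2m - 1$.

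\emph{Case 3: $j = 0$, and $F = F_1^{(1)}$.}
By \eqref{eq:HF2}, we have $M' = \Sigma^{(d-m)/2} (S^m \otimes F_1)(V)$ with
$d - m$ even.  This functor has degree $m + n/2$.

If $m + n > 0$, take $c' = c$.  Then $\Psi' = \Psi - m - n/2$.

If $m = n = 0$, then $M = \Sigma^d \F_2$.  Positivity gives $d > 0$, so
$d \geq 2$ and $d/2 \leq c - 1$.  Take $c' = c - 1$.  Then $\Psi' = \Psi - 1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Ext}(2)]
The operation $\Sq^0$ is the edge homomorphism of \eqref{eq:CE} for $M = \F_2$
in internal degree $2T$.  By \eqref{eq:halve} and \eqref{eq:HF2}, the remaining
terms are $\Ext^{p,T}(\Sigma^{-m/2} S^m V)$ with $m \geq 2$ even.  These
comodules are positive.  For $p + m \leq s$, Proposition \ref{prop:vanish}
applies with $j = c = 0$ and $\Psi = 2p + m \leq 2s - 2$.  So all of these
terms vanish in total degrees $s - 1$ and $s$.
\end{proof}

\subsection{The product decomposition}

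\begin{lemma}
\label{lem:truncate}
Let $-2^j \leq d \leq 0$, let $d - m$ be even, and let
$Q = \Sigma^{(d-m)/2} S^m V$.  If $2^{2(p+m)+j+2}$ divides $T$, then
$\Ext^{p,T}(Q/Q_{\leq 0}) = 0$.
\end{lemma}

\begin{proof}
Put $J = j + 1$.  The comodule $S^m V$ has a filtration with quotients
$S^{m-k}(V_J) \otimes \Phi^J(S^k V)$ for $0 \leq k \leq m$.  Filter the finite
factor by degree.  We obtain a finite filtration of $Q$ with quotients
\[
\Sigma^{d'} \Phi^J(S^k V), \qquad
\frac{d-m}{2} + m - k \leq d' \leq 2^J m.
\]
When $k = 0$, such a quotient is one-dimensional.  When $k \geq 1$, it is
positive, since its lowest degree is
\[
d' + 2^J k \geq \frac{d+m}{2} - 1 + 2^{j+1} > 0.
\]
Truncation is exact, so $Q/Q_{\leq 0}$ is filtered by the positive quotients on
this list.  Proposition \ref{prop:vanish} applies to each of them with $c = m$
and $\Psi = 2p + k + J + m \leq 2(p+m) + j + 1$.
\end{proof}

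\begin{lemma}
\label{lem:skeleton}
Let $0 < r \leq 2^j$.  If $2^{2s+j+3}$ divides $T$, then
$\Ext^{s,T}(\Sigma^{-r} A_{\leq r}) = 0$.
\end{lemma}

\begin{proof}
Let $I^*$ be the cobar resolution of $\F_2$.  For a comodule $M$, let $R(M)$ be
the complex of $E_*$-primitives in $I^* \otimes M$.  It is a complex of
$P_*$-comodules, and it depends exactly on $M$.  Its cohomology is $H^*(M)$,
and its hypercohomology over $P_*$ is $\Ext(M)$.

Let $\mathcal{H}^s(M)$ be the $s$th hypercohomology of $R(M)/R(M)_{\leq 0}$ in
internal degree $T$.  Short exact sequences of comodules give long exact
sequences for $\mathcal{H}^*$.  Suppose that $M = \Sigma^d \F_2$ with
$-2^j \leq d \leq 0$.  By \eqref{eq:halve} and \eqref{eq:HF2}, the terms of
total degree $s$ in the hypercohomology spectral sequence are
$\Ext^{p,T/2}(Q/Q_{\leq 0})$, with $Q$ as in Lemma \ref{lem:truncate} and
$p + m = s$.  They vanish, so $\mathcal{H}^s(M) = 0$.  By the long exact
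sequences, the same holds for $M = \Sigma^{-r} A_{\leq r}$.

For this $M$, the group $\Ext^{s,T}(M)$ is therefore a quotient of the
hypercohomology of $R(M)_{\leq 0}$.  In degrees at most $0$, the comodule $M$
agrees with $\Sigma^{-r} A_*$.  Moreover, $H^0(A_*) = P_*$, and $H^m(A_*) = 0$
for $m > 0$.  Hence $\Ext^{s,T}(M)$ is a quotient of
\[
\Ext^{s,T}_{P_*}(\Sigma^{-r} (P_*)_{\leq r}).
\]
If $r$ is odd, then this group is zero.  If $r$ is even, then it equals
$\Ext^{s,T/2}(\Sigma^{-r/2} A_{\leq r/2})$, which vanishes by induction on $r$,
with $j - 1$ in place of $j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Ext}(1)]
Let $C(M)_t$ be the part of the cobar complex of $M$ in internal degree $t$.
The product is induced by the concatenation map
\[
C(\F_2)_T \otimes C(M)_0 \map C(M)_T.
\]
Let $Z(M)$ be the cone of this map.  It suffices to show that the cohomology of
$Z(M)$ vanishes in degrees at most $s$.  Since $Z$ is exact, we may assume that
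$M = \Sigma^d \F_2$ with $|d| \leq 2^j$.

If $d = 0$, then the map is an isomorphism.  If $d > 0$, then its source is
zero.  In that case, apply Proposition \ref{prop:vanish} to its target, with
constant functors and $c = 1$.

For $d = -r < 0$, we induct on $r$.  Consider the short exact sequence
\[
0 \map \Sigma^{-r} \F_2 \map \Sigma^{-r} A_{\leq r} \map M' \map 0.
\]
The claim holds for $M'$ by induction, since $M'$ lies in degrees from $1 - r$
to $0$.  For the middle term, the source of the concatenation map is acyclic by
\eqref{eq:skeleton}, and the target has no cohomology in degrees at most $s$ by
Lemma \ref{lem:skeleton}.  The long exact sequence gives the claim for
$\Sigma^{-r} \F_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Ext}(3)]
Let $s \geq 1$, and suppose that $\Ext^{s,t}$ contains an indecomposable
element.  By the May spectral sequence \cite[Section 3.2]{Ravenel}, $t$ is a
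sum of $s$ numbers of the form $2^a(2^b - 1)$.  Write
\[
t = \pm 2^{a_1} \pm \cdots \pm 2^{a_k}, \qquad a_1 \leq \cdots \leq a_k,
\]
with $k$ minimal.  Then $k \leq 2s$, and no non-empty subsum is zero.

Suppose that $a_{i+1} - a_i \geq 4s + 3$ for some $i$.  Let $r$ be the sum of
the first $i$ terms, and let $T = t - r$.  Part (1) applies with
$j = a_i + 2s$.  Since $r$ and $T$ are both non-zero, every element of
$\Ext^{s,t}$ is decomposable.  This is a contradiction.

Thus the odd part $t_0$ of $t$ is bounded in terms of $s$.  For each $t_0$,
part (2) shows that the groups $\Ext^{s, 2^a t_0}$ are spanned by the
$\Sq^0$-families of the finitely many classes with $a \leq 2s - 1$.
\end{proof}

\section{Computations}
\label{sctn:computations}

Facts about $\Ext$ in stems at most $43$ can be read from \cite{BR}.

\begin{prop}
\label{prop:hjg}
For $j \geq 22$, the elements $h_j g$ and $h_{j-1}^2 h_3^3$ form a basis for
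$\Ext^{5,2^j+24}$.  Every element that involves $h_j g$ supports a non-zero
$d_2$ differential, with value $h_0 h_{j-1}^2 g$.
\end{prop}

\begin{rmk}
For $j = 6$, the relation $h_5^2 g = h_2 x_1$ allows $h_2 e_2$ to cancel the
differential on $h_6 g$ \cite[Section 2]{BIX}.  We make no claim for
$7 \leq j \leq 21$.
\end{rmk}

\begin{proof}
Theorem \ref{thm:Ext}(1) applies to $T = 2^j$ whenever $s \leq 7$ and
$r \leq 32$.  The group $\Ext^{b,24}$ is zero for $b \leq 2$.  It is spanned by
$h_3^3$ for $b = 3$ and by $g$ for $b = 4$.  The group $\Ext^{a,2^j}$ is zero
for $a = 0$.  It is spanned by $h_j$ for $a = 1$ and by $h_{j-1}^2$ for
$a = 2$.  This gives the basis.

Adams's differential $d_2(h_j) = h_0 h_{j-1}^2$ and the Leibniz rule give
$d_2(h_j g) = h_{j-1}^2 \cdot h_0 g$ and $d_2(h_{j-1}^2 h_3^3) = 0$.  Since
$h_0 g$ is non-zero in $\Ext^{5,25}$, Theorem \ref{thm:Ext}(1) shows that
$h_{j-1}^2 \cdot h_0 g$ is non-zero.
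\end{proof}

\begin{prop}
\label{prop:yk}
Let $y_k = (\Sq^0)^k(h_6 g + h_2 e_2)$.  For $k \geq 1$,
\[
\Sq^2 y_k = h_{k+3} \Sq^2 e_{k+2}.
\]
If $h_{12} \Sq^2 e_{11}$ is non-zero in $\Ext^{7,90112}$, then $y_k$ is not a
permanent cycle for any $k \geq 17$.
\end{prop}

\begin{proof}
The element $\Sq^1 g$ lies in $\Ext^{5,48} = 0$.  The element $\Sq^2 g$ lies in
$\Ext^{6,48}$, which is spanned by $h_5 \cdot P h_2$.  Since $\Sq^0(P h_2)$
lies in $\Ext^{5,32} = 0$, we have $\Sq^0 \Sq^2 g = 0$.  By the Cartan formula,
$\Sq^0 \Sq^2(h_6 g) = 0$.

Next, $\Sq^2(h_2 e_2) = h_3 \Sq^2 e_2 + h_2^2 \Sq^1 e_2$.  The second term
equals $\Sq^1 \Sq^0 (h_0^2 e_1)$, which vanishes because $h_0 e_1 = 0$.  This
proves the formula.

The element $\Sq^2 y_k$ has internal degree $11 \cdot 2^{k+4}$.  If it is
non-zero for $k = 9$, then it is non-zero for all $k \geq 9$ by Theorem
\ref{thm:Ext}(2).  The element $y_k$ has internal degree $11 \cdot 2^{k+3}$.
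So Theorem \ref{thm:perm}, with $s = 5$, $i = 2$, and $\ell = 3$, applies for
$k \geq 17$.
\end{proof}

\begin{prop}
\label{prop:4-line}
For $j \geq 15$, the differentials $d_2(D_3(j)) = h_0 K_{j-1}$ and
$d_2(p'_j) = h_0 T_{j-1}$ are non-zero.
\end{prop}

\begin{rmk}
The two formulas are instances of Bruner's theorem, and they are recorded in
\cite[Section 1]{BX}.  Our contribution is the non-vanishing of their targets.
The corresponding statement for the family $e_j$ is the main result of
\cite{LL}.
\end{rmk}

\begin{proof}
The elements $K_{j-1}$ and $T_{j-1}$ are non-zero in $\Ext^{5, 65 \cdot 2^j}$
and $\Ext^{5, 73 \cdot 2^j}$ respectively \cite{Lin} \cite{Chen}.  By Theorem
\ref{thm:Ext}(1) with $s = 6$ and $r = 1$, multiplication by $h_0$ is injective
on $\Ext^{5,T}$ whenever $2^{15}$ divides $T$.
\end{proof}

\begin{prop}
\label{prop:triple}
Suppose that $a$, $b - a$, and $c - b$ are all at least $16$.  Then
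\[
z = \Sq^1(h_a h_b h_c) =
h_a^2 h_{b+1} h_{c+1} + h_{a+1} h_b^2 h_{c+1} + h_{a+1} h_{b+1} h_c^2
\]
satisfies $d_2(z) = 0$, but it is not a permanent cycle.
\end{prop}

\begin{proof}
By the Leibniz rule, the six terms of $d_2(z)$ cancel in pairs.

For $k \geq 1$, the total operation $\sum_i \Sq^i$ takes $h_k$ to
$h_{k+1} + h_k^2$.  It takes $h_k^2$ to $h_{k+1}^2$, because $h_k^4 = 0$.  So
each of the three terms of $z$ contributes the same monomial to $\Sq^2 z$, and
\[
\Sq^2 z = h_{a+1}^2 h_{b+1}^2 h_{c+1}^2.
\]
Theorem \ref{thm:Ext}(1) with $s = 4$ and $j = a + 2$ shows that
$h_{a+1}^2 h_{b+1}^2$ is non-zero.  A second application, with $s = 6$ and
$j = b + 3$, shows that $\Sq^2 z$ is non-zero.  The internal degree of $z$ is
divisible by $2^{17}$.  Now apply Theorem \ref{thm:perm} with $s = 4$ and
$i = \ell = 2$.
\end{proof}

\end{document}
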